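\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\F}{\mathcal F}
\newcommand{\Mh}{\widehat M}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The structure of Zoll manifolds with boundary]{The structure of Zoll manifolds with boundary, with or without tangencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact Riemannian manifold with boundary in which almost no geodesic normal to $\partial M$ exits at an oblique angle. Tangencies and trapped geodesics are not excluded. We prove that every normal geodesic then exits orthogonally, that all of them have the same length and the same Morse index $k$, and that the homotopy fiber of $\partial M\to M$ is a $k$-sphere. This extends and corrects the structure theorem of Longa, Piccione and Santos. Their assertion that $M$ is a metric tube around a soul holds for $k=0$ and fails for every $k\ge1$, and we characterize the manifolds for which it is true. We recover a smooth or piecewise linear soul in several ranges of dimensions. We also answer their question on tangencies: in every dimension, the normal geodesics can all exit orthogonally with the same length while one of them touches the boundary on the way.
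\end{abstract}

\maketitle

\section{Introduction}

The Bott--Samelson theorem \cite{Bott,Samelson}, \cite[Chapter~7]{Besse} restricts the topology of a closed manifold in which the geodesics leaving some point all return to it for the first time at the same instant. Longa, Piccione and Santos \cite{LPS} recently proposed a free boundary counterpart of this condition.

Throughout, $(M,g)$ is a compact connected smooth Riemannian manifold of dimension $n\ge2$ with nonempty boundary $N=\partial M$. For $p\in N$, let $\gamma_p$ be the geodesic whose initial velocity is the inward unit normal $\nu_p$. We follow $\gamma_p$ for as long as it stays in $M$, possibly touching $N$, and call $R_p\in\left]0,\infty\right]$ its \emph{exit time}. We say that $M$ is \emph{weakly Zoll} if $R_p<\infty$ and $\gamma_p'(R_p)\perp N$ for every $p$. The segments $\gamma_p|_{[0,R_p]}$ are then its \emph{free boundary geodesics}. If in addition they meet $N$ only at their endpoints, $M$ is a \emph{Zoll manifold with boundary} in the sense of \cite{LPS}.

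The simplest examples are \emph{tubes}: $M$ is a tube of radius $L$ if the normal exponential map of a closed submanifold $\Sigma$, the \emph{soul}, carries the normal disk bundle of radius $L$ diffeomorphically onto $M$. The main result of \cite{LPS}, Theorem~1.1 there, states that a Zoll manifold with boundary has at most two boundary components, that its free boundary geodesics are embedded and have a common length $2L$, and that it is a tube of radius $L$. The authors ask whether tangencies can occur when all the lengths agree \cite[Section~2]{LPS}.

Our first result is a structure theorem which assumes neither that the normal geodesics return nor that they avoid tangencies. Call $p\in N$ \emph{oblique} if $R_p<\infty$ and $\gamma_p'(R_p)$ is neither tangent nor orthogonal to $N$.

\begin{introthm}\label{thm:main}
Suppose that the oblique points form a set of measure zero in $\partial M$. Then:
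\begin{itemize}
\item[(i)] $M$ is weakly Zoll, and its free boundary geodesics all have the same length $2L$ and the same Morse index $k$;
\item[(ii)] the homotopy fiber of the inclusion $\partial M\to M$ is homotopy equivalent to $S^k$, and $M$ is a Poincar\'e complex of formal dimension $d=n-k-1$;
\item[(iii)] $\partial M$ has at most two components, and it is connected if $k\geq1$.
\end{itemize}
\end{introthm}

We call $k$ the \emph{index} of $M$. Part (ii) is the homotopy-theoretic form of the statement that $M$ is a tube of codimension $k+1$. The metric form needs one more condition.

\begin{introthm}\label{thm:tube}
A weakly Zoll manifold is a tube if and only if no $\gamma_p$ has a focal point of $\partial M$ at a time $t<L$. This is always so when $k=0$. If $k=0$ or $n=2$, all free boundary geodesics are embedded.
\end{introthm}

For positive index the extra condition is not automatic, and neither is embeddedness or the absence of tangencies.

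\begin{introthm}\label{thm:examples}
Let $1\le k\le n-1$. In dimension $n$ and index $k$ there exist:
\begin{itemize}
\item[(i)] a flat Zoll manifold with boundary which is not a tube;
\item[(ii)] if $k\le n-2$, a Zoll manifold with boundary having a free boundary geodesic that intersects itself;
\item[(iii)] a weakly Zoll manifold having a free boundary geodesic that is tangent to the boundary at its midpoint.
\end{itemize}
\end{introthm}

Part (iii) answers the question of \cite{LPS}, and shows that Theorem~\ref{thm:main} covers strictly more manifolds than are considered there. Parts (i) and (ii) show that \cite[Theorem~1.1]{LPS} is false as stated. The examples in (i) come from convex bodies of constant width, which are classical \cite{MMO}. They also contradict the claims of \cite[Theorems~1.2 and~1.5]{LPS} about midpoints. The gap is in \cite[Lemma~8]{LPS}, which asserts that $\gamma_p$ minimizes the distance to the boundary up to time $L$. Its proof overlooks that $\gamma_p(t)$ may equal $\gamma_q(s)$ with $s<t$. The statements on the common length, the common index and the number of boundary components are not affected, and the computation of $H_1(M,\partial M)$ in \cite[Theorem~1.4]{LPS} follows from Theorem~\ref{thm:main}(ii) by the Thom isomorphism.

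One may still ask for a soul after forgetting the metric. By a \emph{disk bundle} we mean the unit disk bundle of a vector bundle over a closed smooth manifold. Every disk bundle carries a tube metric, and we prove the following partial converse.

\begin{introthm}\label{thm:top}
Let $M$ be weakly Zoll of index $k$, and let $d=n-k-1$.
\begin{itemize}
\item[(i)] If $k=0$, or $n\le3$, or $n\ge6$ and $d\le2$, then $M$ is diffeomorphic to a disk bundle of rank $k+1$.
\item[(ii)] Suppose that $M$ is simply connected, $d\ge5$, $k\ge2$, and that $k$ is even or $k\ge d$. Then $M$ is a regular neighborhood of a closed PL submanifold $\Sigma$ of dimension $d$, so that $M\setminus\Sigma\cong\left[0,1\right[\times\partial M$. If moreover $d$ is odd and $2k>d$, then $M$ is diffeomorphic to a disk bundle of rank $k+1$.
\end{itemize}
\end{introthm}

We have not been able to decide whether every weakly Zoll manifold is diffeomorphic to a disk bundle. We also do not treat embeddedness when $k=n-1\ge2$.

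Theorem~\ref{thm:main} is proved in Sections~\ref{sec:length} and~\ref{sec:index}. It uses the first variation and maximal degeneracy arguments of \cite{LPS}, and Morse theory on a path space in the manner of Bott and Samelson. Theorem~\ref{thm:tube} is proved in Section~\ref{sec:geom} by adapting Klingenberg's lemma and the Allamigeon--Warner description of pointed Blaschke manifolds \cite[Chapter~5]{Besse}. Theorems~\ref{thm:top} and~\ref{thm:examples} are proved in Sections~\ref{sec:top} and~\ref{sec:ex}.

\section{Exit times of normal geodesics}\label{sec:length}

Near $N$ the metric is $dt^2+g_t$, where $t\geq 0$ is the distance to $N$. Extend the family $g_t$ smoothly to $t\le0$, making it constant for $t\le-2$. This gives a complete manifold
\[
\Mh=M\cup\big(N\times\left]-\infty,0\right]\big),
\]
which deformation retracts onto $M$ and in which the rays $\{p\}\times\left]-\infty,0\right]$ are geodesics. Define $\F\colon N\times\R\to\Mh$ by $\F(p,t)=\gamma_p(t)$. Fix a smooth function $\rho$ on $\Mh$ that equals $t$ near $N$, is positive in the interior of $M$ and is negative outside $M$.

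Let $\mathbb J_p$ be the $(n-1)$-dimensional space of Jacobi fields $J(t)=d\F_{(p,t)}(v,0)$, $v\in T_pN$. Its elements are orthogonal to $\gamma_p'$ and satisfy $g(J_1',J_2)=g(J_1,J_2')$. The focal multiplicity of the time $t$ is the dimension of $\{J\in\mathbb J_p:J(t)=0\}$.

Tangencies may occur for an open set of $p$. Tangential exits cannot.

\begin{lemma}\label{lem:sard}
For any $(M,g)$, the set of $p\in N$ such that $R_p<\infty$ and $\gamma_p'(R_p)$ is tangent to $N$ has measure zero.
\end{lemma}

\begin{proof}
Put $h=\rho\circ\F$ and consider the hypersurfaces
\[
Z_1=\{h=0,\ dh\ne0\},\qquad Z_2=\{\partial_th=0,\ d(\partial_th)\ne0\}
\]
of $N\times\R$. By Sard's theorem, almost every $p$ is a regular value of both projections $Z_i\to N$. Fix such a $p$; then $\partial_t$ is not tangent to $Z_i$ at any point over $p$.

Suppose that $h=\partial_th=0$ at $(p,t)$. Then $(p,t)\notin Z_1$, so $dh=0$ there. Thus $\nabla\rho$ lies in the orthogonal complement $E$ of $\{J(t):J\in\mathbb J_p\}$ in $\gamma_p'(t)^\perp$. The map $J\mapsto J'(t)$ sends $\{J\in\mathbb J_p:J(t)=0\}$ injectively into $E$, and it is onto by dimension. Choose $J$ with $J(t)=0$ and $J'(t)=\nabla\rho$, and let $v=J(0)$. Then
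\[
d(\partial_th)(v,0)=\frac{d}{dt}\,g(\nabla\rho,J)=|\nabla\rho|^2\neq0 .
\]
Hence $(p,t)\in Z_2$, and so $\partial_t^2h(p,t)\ne0$.

Therefore $h(p,\cdot)$ has a strict local extremum at each tangency. This is impossible at $t=R_p$, since $h(p,\cdot)\geq0$ on $[0,R_p]$ and $h(p,\cdot)$ takes negative values arbitrarily soon after $R_p$.
\end{proof}

From now until the end of Section~\ref{sec:top} we assume that the oblique points have measure zero. Let $U=\{p\in N:R_p<\infty\}$.

\begin{proposition}\label{prop:exit}
For every $p\in U$ the geodesic $\gamma_p$ exits orthogonally, and $R\colon N\to\left]0,\infty\right]$ is constant on each component of $N$.
\end{proposition}

\begin{proof}
Since $\Mh\setminus M$ is open, $R$ is upper semicontinuous and $U$ is open. By Lemma~\ref{lem:sard} and the hypothesis, the points with orthogonal exit are dense in $U$. Let $p_i$ be such points, converging to $p\in U$, and let $T$ be a limit point of $R_{p_i}$. Then $T\le R_p$ and $\gamma_p'(T)$ is an outward unit normal of $N$. So $\gamma_p$ leaves $M$ at time $T$, and $T=R_p$. This shows that all exits are orthogonal, and then that $R$ is continuous on $U$.

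By the implicit function theorem applied to $\rho(\F(p,R_p))=0$, the function $R$ is smooth on $U$. Differentiating in the direction $v=J(0)$, $J\in\mathbb J_p$, and using $\nabla\rho=-\gamma_p'(R_p)$ gives
\[
0=g\big(\gamma_p'(R_p),\,J(R_p)+dR(v)\,\gamma_p'(R_p)\big)=dR(v).
\]
So $\{R=c\}$ is open for each finite $c$. It is also closed, being the set where $\gamma_p([0,c])\subset M$ and $\gamma_p'(c)$ is an outward unit normal.
\end{proof}

The map $\tau(p)=\gamma_p(R_p)$ is a smooth involution of $U$, and
\begin{equation}\label{eq:tau}
R_{\tau p}=R_p,\qquad \gamma_{\tau p}(t)=\gamma_p(R_p-t)\quad\text{for all }t\in\R .
\end{equation}
It has no fixed point, because $\tau p=p$ would force $\gamma_p'(R_p/2)=0$. By \eqref{eq:tau}, $\F(p,R_p+s)=(\tau p,-s)$ for $s\ge0$. In particular no time $t\ge R_p$ is focal.

\section{Morse index and the homotopy fiber}\label{sec:index}

For $x\in\Mh$, let $P_x$ be the space of $H^1$ paths $[0,1]\to\Mh$ from $N$ to $x$. Let $\Omega$ be the space of those from $N$ to $N$. The energy satisfies the Palais--Smale condition on both spaces \cite{Grove}. For every $x$, the space $P_x$ has the homotopy type of the homotopy fiber of $N\to M$. The point of the next proof is to take $x$ outside $M$, where the critical points can be listed.

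\begin{proposition}\label{prop:fiber}
We have $U=N$. The number $k$ of focal times of $\gamma_p$ in $\left]0,R_p\right[$, counted with multiplicity, does not depend on $p$, and $P_x\simeq S^k$. If $N$ is disconnected, then $k=0$ and $N$ has two components, which $\tau$ exchanges.
\end{proposition}

\begin{proof}
Let $q\in N$ and $x=(q,-1)$. The critical points in $P_x$ are the geodesics that leave $N$ orthogonally and end at $x$. Exactly one of them starts outward, namely the ray from $q$, and it is the nondegenerate minimum. One that starts inward must exit at $q$. Hence there is no other critical point if $q\notin U$, and there is exactly one, $\gamma_{\tau q}|_{[0,R_q+1]}$, if $q\in U$. The latter is nondegenerate since its endpoint is not focal. By the Morse index theorem (see \cite{PT}), its index is the number $k(\tau q)$ of focal times of $\gamma_{\tau q}$ in $\left]0,R_q\right[$.

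Morse theory now shows that $P_x$ is contractible if $q\notin U$, and that $P_x\simeq S^{k(\tau q)}$ if $q\in U$. In the first case $N\to M$ would be a homotopy equivalence, contradicting $H_n(M,N;\Z_2)\ne0$. So $U=N$. As the homotopy type of $P_x$ is independent of $x$, the number $k$ is constant.

The initial point map $P_x\to N$ is onto. If $N$ is disconnected, then so is $P_x$, whence $k=0$ and both spaces have two components. Each component of $P_x$ contains a critical point, so $q$ and $\tau q$ lie in different components of $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:exit} and~\ref{prop:fiber} and \eqref{eq:tau} show that $M$ is weakly Zoll, that $R$ is a constant $2L$, and that (iii) and the first half of (ii) hold.

The Morse index of $\gamma_p|_{[0,2L]}$ is that of the index form on the fields tangent to $N$ at both ends. Since $2L$ is not focal, this space is the direct sum of $\mathbb J_p$ and the subspace of fields vanishing at $2L$. The first summand is in the kernel, because it is tangent to a family of critical points in $\Omega$. On the second the form is nondegenerate of index $k$. This proves (i). It also shows that the free boundary geodesics form a nondegenerate critical submanifold $\mathcal C\cong N$ of $\Omega$, of index $k$.

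Let $\xi$ be the $S^k$-fibration over $M$ associated with the inclusion $N\to M$. Let $o_\xi$ and $o_M$ be the orientation systems of $\xi$ and $M$. For every local system $\mathcal A$, the Thom isomorphism and Lefschetz duality give
\[
H^i(M;\mathcal A)\cong H^{i+k+1}(M,N;\mathcal A\otimes o_\xi)\cong H_{d-i}(M;\mathcal A\otimes o_\xi\otimes o_M).
\]
Up to sign, the composite is the cap product with the Lefschetz dual of the Thom class. So $M$ is a Poincar\'e complex of formal dimension $d$.
\end{proof}

\section{Geometry of weakly Zoll manifolds}\label{sec:geom}

A tube of radius $L$ has no focal times in $\left[0,L\right[$, and a weakly Zoll manifold of index $0$ has none at all. Since the free boundary geodesics of a tube are embedded, Theorem~\ref{thm:tube} follows from the next two propositions.

\begin{proposition}
If no $\gamma_p$ has a focal time in $\left[0,L\right[$, then $M$ is a tube of radius $L$ whose soul has codimension $k+1$.
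\end{proposition}

\begin{proof}
The cut time $\sup\{t:\dist(\gamma_p(t),N)=t\}$ is a positive continuous function of $p$, and it is at most $L$ by \eqref{eq:tau}. Let $c$ be its minimum, attained at $p$. Then $\F$ is injective on $N\times\left[0,c\right[$.

Suppose that $c<L$. As $c$ is not focal, $\gamma_p(c)=\gamma_q(c)$ for some $q\ne p$. The time components $t_1,t_2$ of the local inverses of $\F$ at $(p,c)$ and $(q,c)$ have the distinct unit gradients $\gamma_p'(c)$ and $\gamma_q'(c)$ at this point. If these are linearly independent, some nearby point has $t_1=t_2<c$, contradicting injectivity. So they are opposite, and $\gamma_p$ exits at time $2c<2L$, which is also impossible. Thus $c=L$. Writing $\F_L=\F(\cdot,L)$, we conclude that
\[
\Sigma:=\F_L(N)=\{x\in M:\dist(x,N)=L\}
\]
and that $\F$ maps $N\times\left[0,L\right[$ diffeomorphically onto $M\setminus\Sigma$.

By \eqref{eq:tau} there are no focal times in $\left]L,2L\right]$ either. So $L$ has multiplicity $k$ for every $p$, and $\F_L$ has constant rank $d$. Each point of $N$ therefore has a neighborhood $O$ that $\F_L$ maps submersively onto an embedded $d$-manifold $S_O$. The map $G(p)=\gamma_p'(L)$ embeds $N$ in the unit tangent bundle, and $G(O)$ is normal to $S_O$.

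We claim that every unit normal vector of $S_O$ lies in $G(N)$. For $k=0$ this follows from $G(\tau p)=-G(p)$. For $k\ge1$, let $p\in O$, $x=\F_L(p)$, and let $C$ be the component of $\F_L^{-1}(x)$ through $p$. Then $G(C)$ is a closed connected $k$-dimensional submanifold of the unit sphere of $T_xM$. Near each of its points it is an open subset of a great $k$-sphere, namely the unit normal sphere of some $S_{O'}$. So it is totally geodesic, hence a great $k$-sphere, and it must be the unit normal sphere of $S_O$ at $x$. The claim follows.

Every point outside $S_O$ and sufficiently near a given point of $S_O$ is thus of the form $\gamma_q(L+s)=\gamma_{\tau q}(L-s)$ with $0<s<L$, and does not belong to $\Sigma$. Hence $\Sigma$ is an embedded submanifold, and $G$ is a diffeomorphism onto its unit normal bundle. The formula $\exp(sG(p))=\F(\tau p,L-s)$ now shows that $M$ is the tube of radius $L$ around $\Sigma$.
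\end{proof}

\begin{proposition}
If $n=2$ and $k=1$, all free boundary geodesics are embedded.
\end{proposition}

\begin{proof}
Here $d=0$, so $M$ is acyclic and hence a disk. A self-intersection of the nonperiodic geodesic $\gamma_p\colon\R\to\Mh$ is transverse, so it persists when $p$ varies. Self-intersections involve only times in $[0,2L]$, and being an embedding of $[0,2L]$ is also an open condition. As $N$ is connected, it suffices to find one embedded $\gamma_p$.

Choose the extension $g_t$ so that the disk $M\cup(N\times[-1,0])$ has strictly convex boundary. By a theorem of Ko \cite{Ko}, every Riemannian $2$-disk with strictly convex boundary contains an embedded free boundary geodesic. In our disk such a geodesic is some $\gamma_p|_{[-1,2L+1]}$.
\end{proof}

\section{Topology of weakly Zoll manifolds}\label{sec:top}

To produce a soul we need more than the homotopy type of the fiber of $\xi$. We obtain it from the reversibility of geodesics. Let $Q=N/\tau$, and let $\mu\colon Q\to M$ be the midpoint map $[p]\mapsto\gamma_p(L)$. The composite $N\to Q\to M$ is homotopic to the inclusion.

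\begin{lemma}\label{lem:linear}
If $M$ is simply connected and $k\ge2$, then $\mu^*\xi$ is fiber homotopy equivalent to the sphere bundle of a vector bundle over $Q$.
\end{lemma}

\begin{proof}
Reversal of paths is an isometric involution $\sigma$ of $\Omega$ that preserves the energy. The critical set consists of the constant paths $N_0$, a nondegenerate minimum, and of $\mathcal C$, on which $\sigma$ acts as $\tau$. Let $V\to\mathcal C$ be the negative bundle, of rank $k$. Equivariant Morse theory \cite{Wasserman} gives an equivariant map
\[
\phi\colon(D(V),S(V))\to(\Omega,N_0)
\]
which is the inclusion on the zero section and induces isomorphisms in relative homology. In particular, a fiber disk generates $H_k(\Omega,N_0)$.

The map $(v,t)\mapsto\phi(v)(t)$ sends the boundary of $D(V)\times[0,1]$ to $N$, and it is invariant under the free involution $(v,t)\mapsto(\sigma v,1-t)$. The quotient is fiberwise homeomorphic to the disk bundle of the vector bundle $W=(V\oplus\R)/(\sigma,-1)$ over $Q$. We get $\Phi\colon(D(W),S(W))\to(\Mh,N)$, equal to $\mu$ on the zero section.

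Evaluation of paths defines a homomorphism $H_k(\Omega,N_0)\to H_{k+1}(\Mh,N)$, which sends a fiber of $\phi$ to a fiber of $\Phi$. By the Hurewicz theorem its target is $\pi_{k+1}(\Mh,N)\cong\pi_k(P_x)\cong\Z$. It is onto: restricting a map $(D^{k+1},S^k)\to(\Mh,N)$ to the vertical chords of the disk gives a map $(D^k,S^{k-1})\to(\Omega,N_0)$. Thus each fiber of $\Phi$ represents a generator. Restricting $\Phi$ to radii therefore defines a map $S(W)\to\mu^*\xi$ of degree $\pm1$ on the fibers, which is a fiber homotopy equivalence.
\end{proof}

\begin{proposition}\label{prop:reduction}
Let $M$ be simply connected and $k\ge2$. If $k$ is even or $k\ge d$, then $\xi$ is stably fiber homotopy equivalent to the sphere bundle of a vector bundle.
\end{proposition}

\begin{proof}
If $k\ge d$, the groups $H^{i+1}(M;\pi_i(S^k))$ vanish, so $\xi$ has a section. Then $\mu$ has a right homotopy inverse, and Lemma~\ref{lem:linear} concludes.

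Let $k$ be even. We first show that the homotopy fiber $Y$ of $\mu$ is homotopy equivalent to $\RP^k$. The covering $N\to Q$ induces a double cover $\widetilde Y\simeq S^k$ of $Y$, and so a fibration $S^k\to Y\to\RP^\infty$. The generator $w$ of $H^1(Y;\Z_2)$ comes from the manifold $Q$, hence is nilpotent. So the mod $2$ Euler class of the fibration is nonzero, and the Gysin sequence gives $H^*(Y;\Z_2)=\Z_2[w]/(w^{k+1})$.

The inclusion of $\RP^k$ in $\RP^\infty$ lifts to $f\colon\RP^k\to Y$, an isomorphism on $\pi_1$ and on mod $2$ cohomology. By the Gysin sequences of the double covers, $\tilde f\colon S^k\to\widetilde Y$ has odd degree. In particular the two deck transformations have the same degree. Changing $f$ on the top cell by $m\in\pi_k(Y)\cong\Z$ therefore changes $\deg\tilde f$ by $2m$. We may thus assume that $\deg\tilde f=1$, and then $f$ is a homotopy equivalence.

For a fibration $E\to B$ over a connected finite complex with homotopy finite fiber $Y$, Becker and Gottlieb \cite{BG} construct a stable map $B_+\to E_+$ whose composite with the projection is multiplication by $\chi(Y)$ in integral homology. Here $\chi(Y)=1$, so the composite is a stable equivalence, and $\mu^*$ is injective in every generalized cohomology theory. The obstruction to a stable vector bundle structure on $\xi$ lies in $[M,B(G/O)]$, and $B(G/O)$ is an infinite loop space \cite{BV}. The obstruction is killed by $\mu^*$ by Lemma~\ref{lem:linear}, so it vanishes.
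\end{proof}

\begin{lemma}\label{lem:hcob}
Suppose that $k\ge2$, $n\ge6$, and that the Whitehead group of $\pi=\pi_1(M)$ vanishes. Let $\Sigma$ be a closed smooth (resp.\ PL) $d$-submanifold of the interior of $M$ whose inclusion is a homotopy equivalence. Then $M$ is a tubular (resp.\ regular) neighborhood of $\Sigma$.
\end{lemma}

\begin{proof}
Let $T$ be a small such neighborhood and $X=\overline{M\setminus T}$. As the codimension is at least $3$, the inclusions of $\partial T$ and $X$ in $M$ are isomorphisms on $\pi_1$. So is that of $N$, by Theorem~\ref{thm:main}. Excision gives $H_*(X,\partial T;\Z\pi)=H_*(M,T;\Z\pi)=0$, and duality gives $H_*(X,N;\Z\pi)=0$. Thus $X$ is an $h$-cobordism, and it is a product by the $s$-cobordism theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
(i) The case $k=0$ is in Theorem~\ref{thm:tube}, so let $k\ge1$. A connected Poincar\'e complex of formal dimension at most $2$ is homotopy equivalent to a point, a circle or a closed surface \cite{WallPC,EM,EL}. Call this manifold $\Sigma$.

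If $n\le3$, then $M$ is a contractible surface, a contractible $3$-manifold, or a $3$-manifold homotopy equivalent to a circle. It is accordingly a disk, a ball, or a solid torus or solid Klein bottle, by Perelman's solution of the Poincar\'e conjecture and \cite[Chapter~5]{Hempel}. If $n\ge6$ and $d\le2$, the equivalence $\Sigma\to M$ is homotopic to an embedding by general position. The Whitehead group vanishes for the trivial group, $\Z_2$, $\Z$ and infinite surface groups (see \cite{Waldhausen} for the last), so Lemma~\ref{lem:hcob} applies.

(ii) Embed $M$ in a Euclidean space of high dimension. Its normal disk bundle is a compact thickening of codimension zero, whose boundary gives the Spivak fibration of the Poincar\'e complex $M$. This fibration is therefore the fiberwise join of $\xi$ and the normal sphere bundle of $M$. By Proposition~\ref{prop:reduction} it has a stable vector bundle structure.

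A simply connected finite Poincar\'e complex of dimension $d\ge5$ with this property is homotopy equivalent to a closed PL $d$-manifold $\Sigma$, which can be taken smooth if $d$ is odd \cite[Chapter~II, \S3]{Browder}. By the theorem of Browder, Casson, Haefliger, Sullivan and Wall \cite[Corollary~11.3.4]{WallS}, a homotopy equivalence from a closed PL $d$-manifold to a compact PL manifold of dimension at least $d+3$ is homotopic to a PL embedding. If $\Sigma$ is smooth and $2n\ge3(d+1)$, that is, $2k>d$, it is homotopic to a smooth embedding by Haefliger's theorem \cite{Haefliger}. In both cases Lemma~\ref{lem:hcob} finishes the proof.
\end{proof}

\section{Constructions of weakly Zoll manifolds}\label{sec:ex}

We now prove Theorem~\ref{thm:examples}. Taking the product with a flat torus preserves the index and all the properties in question. So it suffices to treat $n=k+1$ in (i) and (iii), and $n=k+2$ in (ii). Our examples will be contractible in the first case and homotopy equivalent to a circle in the second. By Theorem~\ref{thm:main}(ii) they have index $k$.

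\subsection{Zoll manifolds that are not tubes}
Write $\R^{k+1}=\C\times\R^{k-1}$. Let $h(v)=\operatorname{Re}\,(v_1+iv_2)^3$ on $S^k$, extended to be positively homogeneous of degree $1$. For large $L>8$, the function $L+h$ on $S^k$ is the support function of a smooth strictly convex body $K$. Its boundary point with outer normal $v$ is $\nabla h(v)+Lv$. Since $h$ is odd, $\nabla h$ is even, and the segment
\[
t\mapsto\nabla h(v)+tv,\qquad |t|\le L,
\]
is orthogonal to $\partial K$ at both ends. Hence $K$ is Zoll with boundary. For $v=e^{i\theta}\in\C$ this segment is
\[
c_\theta(t)=(t+\cos3\theta-3i\sin3\theta)\,e^{i\theta},\qquad\text{with}\quad\partial_\theta c_\theta(t)=i(t-8\cos3\theta)\,e^{i\theta}.
\]
For $\theta=\pi/3$ there is a focal point at distance $L-8$ from the initial point. So $K$ is not a tube, which proves (i).

\subsection{Self-intersections}
Give $K\times\R$ the metric
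\[
|dx|^2+(dz-x_1\,dx_2+x_2\,dx_1)^2 .
\]
The projection to $K$ is a Riemannian submersion. The geodesics normal to the boundary are thus the horizontal lifts of the segments above, and they end orthogonally without touching the boundary in between. The rotation $\omega$ of the factor $\C$ by $2\pi/3$ preserves $K$, and $(x,z)\mapsto(\omega x,z+18\sqrt3)$ is an isometry. The quotient by it is a compact Zoll manifold with boundary.

Along $c_{\pi/6}(t)=(t-3i)e^{i\pi/6}$ we have $x_1dx_2-x_2dx_1=3\,dt$, so the curve $t\mapsto(c_{\pi/6}(t),3t)$ is horizontal. At $t=-3\sqrt3$ and $t=3\sqrt3$ it passes through
\[
\big(6e^{-2\pi i/3},\,-9\sqrt3\big)\quad\text{and}\quad\big(6,\,9\sqrt3\big).
\]
These points are identified in the quotient, which proves (ii).

\subsection{Tangencies}
We begin with $k=1$. The parameter $t$ along the lines $c_\theta$ is a multivalued solution of the eikonal equation in the plane. We shall raise its outermost branch until a level curve of that branch touches the envelope of the lines, and then find a metric for which the new function still solves the eikonal equation.

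\smallskip
\emph{Step 1: the Euclidean model.} On the cylinder $\mathbb A=(\R/2\pi\Z)\times\R$ put
\[
F(\theta,y)=3e^{-2i\theta}+6ye^{i\theta},\qquad u(\theta,y)=2\cos3\theta+6y .
\]
Then $F=c_\theta(u)$ and $du=\langle e^{i\theta},dF\rangle$. The map $F\colon\mathbb A\to\C$ is proper, and it is a local diffeomorphism where $y\ne\cos3\theta$. The involution $\iota(\theta,y)=(\theta+\pi,-y)$ satisfies $F\circ\iota=F$ and $u\circ\iota=-u$.

A point $z$ lies on the line $c_\vartheta$ exactly when $\operatorname{Im}(ze^{-i\vartheta})+3\sin3\vartheta=0$. The left side changes sign under $\vartheta\mapsto\vartheta+\pi$, so $F$ is onto. For $z=F(\theta,y)$ and $w=e^{2i\vartheta}$ the equation becomes
\[
0=3w^3-\bar zw^2+zw-3=3(w-e^{2i\theta})(w^2-2ye^{-i\theta}w+e^{-2i\theta}).
\]
If $|y|>1$, the last factor has no root of modulus one, so the only preimages of $z$ are $(\theta,y)$ and $\iota(\theta,y)$. Thus $F$ maps $\{y>1\}$ diffeomorphically onto the complement of the closed deltoid $\Delta=F(\{|y|\le1\})$.

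If $y=\cos2\varphi$, the last factor has the roots $e^{i(-\theta\pm2\varphi)}$. Writing $a=3\theta/2$, the remaining preimages of $z$ are, up to $\iota$,
\[
(\theta_\pm,y_\pm)=\big(-\theta/2\pm\varphi,\ \cos(a\pm\varphi)\big),
\]
and the values of $u$ there are $u_\pm=8\cos a\cos^3\varphi\mp8\sin a\sin^3\varphi$. On the strip $0<a<\pi$ define
\[
r=\frac{1-y}2,\qquad B=r\,(12\sin a)^{2/3},\qquad A=8(1-r)^{3/2}\cos a\quad(\text{for }r<1).
\]
Then $(A,B)$ are smooth coordinates near the arc $y=1$ of the strip. For $r\geq0$ small we take $\sin\varphi=\sqrt r$, and obtain
\begin{equation}\label{eq:branches}
u=4+4\cos^2a-12r,\qquad u_\pm=A\mp\tfrac23B^{3/2}\quad(B\ge0).
\end{equation}

\smallskip
\emph{Step 2: the new function.} Let $m$ be an even smooth function on $\left]-8,8\right[$ such that $|m'|<1$, $m(s)\ge4+s^2/16$ with equality near $\pm8$, and $m\le9$ with equality exactly at $0$. A regularized maximum of $4+s^2/16$ and $9-s^2/32$ will do. The function
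\[
f(a)=m(8\cos a)-4-4\cos^2a\ \ge 0
\]
is supported in a compact interval $I\subset\left]0,\pi\right[$. Let $\chi$ be smooth and nonincreasing, equal to $1$ on $\left]-\infty,0\right]$ and to $0$ on $\left[1,\infty\right[$. For small $\varepsilon>0$, set $\delta=\chi(B/\varepsilon)f(a)$ on the strip and $\delta=0$ elsewhere, and let
\[
v=u+\delta-\delta\circ\iota .
\]
Then $v\circ\iota=-v$ and $\partial_yv\ge6$. On $\supp\delta$ we have $a\in I$ and $y\ge1-C\varepsilon$, with $C$ independent of $\varepsilon$. So $F$ is a local diffeomorphism on the closed set $S=\supp\delta\cup\iota(\supp\delta)$. Hence there is a smooth covector field $\alpha$ along $F$ with $\alpha\circ dF=dv$, equal to $\langle e^{i\theta},\cdot\rangle$ outside $S$. It never vanishes, and $\alpha\circ\iota=-\alpha$.

We claim that, for small $\varepsilon$,
\begin{equation}\label{eq:ineq}
|v_A|<1\quad\text{and}\quad v_B^2>B\qquad\text{whenever } a\in I,\ 0\le B\le\varepsilon .
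\end{equation}
For a constant $b\in[0,1]$ let $m_b(s)=(1-b)(4+s^2/16)+b\,m(s)$, so that
\[
u+bf=m_b\big(A(1-r)^{-3/2}\big)-12r .
\]
Along $B=0$, the derivatives of this function in $A$ and $B$ are
\[
m_b'(A)\in\left]-1,1\right[\qquad\text{and}\qquad\big(\tfrac32A\,m_b'(A)-12\big)(12\sin a)^{-2/3}<0,
\]
because $|A|<8$. By compactness there is $\eta\in\left]0,1\right[$ such that $|(u+bf)_A|<1$ and $(u+bf)_B\le-\eta$ for all $a\in I$, $0\le B\le\eta$ and $b\in[0,1]$. Evaluating at $b=\chi(B/\varepsilon)$, we have $v_A=(u+bf)_A$ and $v_B\le(u+bf)_B$, since $\chi'f\le0$. So \eqref{eq:ineq} holds once $\varepsilon<\eta^2$.

\smallskip
\emph{Step 3: the metric.} We look for a Riemannian metric on $\C$ for which $|\alpha|\equiv1$. This condition is convex in the dual metric. By a partition of unity, it suffices to satisfy it near each $z\in\C$.

Near a point $z\notin\Delta$, the values of $\alpha$ are those of a single nonvanishing $1$-form and its negative, so a conformal metric works. Near a point outside the closed set $F(S)$, the Euclidean metric works. Any other point is $z=F(\theta,y)$ with $a\in I$ and $0\le B\le\varepsilon$, and we use $(A,B)$ as coordinates near it. The points $(\theta_\pm,y_\pm)$ lie outside $S$, because $y_\pm$ is close to $\cos a$ and so stays away from $\pm1$. By \eqref{eq:branches}, the covectors that must have unit length near $z$ are, up to sign,
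\[
dv\qquad\text{and, where }B\ge0,\qquad dA\mp B^{1/2}\,dB .
\]
Take the dual metric
\[
(1-\lambda B)\,\partial_A^2+\lambda\,\partial_B^2,\qquad\lambda=\frac{1-v_A^2}{v_B^2-Bv_A^2}.
\]
All these covectors have norm one. By \eqref{eq:ineq}, both $\lambda$ and $1-\lambda B=(v_B^2-B)/(v_B^2-Bv_A^2)$ are smooth and positive near $z$. This gives the required metric $g$.

The map $(\theta,y)\mapsto(2\pi/3-\theta,y)$ preserves $v$ and covers the reflection $z\mapsto e^{2\pi i/3}\bar z$. Averaging the dual metric, we may assume that this reflection is an isometry of $g$.

\smallskip
\emph{Step 4: the disk.} The map $(F,\alpha)\colon\mathbb A\to T^*\C$ is an immersion, since $\alpha=\langle e^{i\theta},\cdot\rangle$ near the singular points of $F$ and $\partial_yF\neq0$. It pulls the Liouville form back to $dv$, so it is Lagrangian, and it takes values in the unit cotangent bundle of $g$. The geodesic vector field is therefore tangent to it, and lifts to a vector field $X$ on $\mathbb A$ with $dv(X)=|\alpha|^2=1$. The integral curves of $X$ cross the compact annulus $\{|v|\le9\}$ in time $18$, and $F$ maps them to unit speed geodesics with velocity dual to $\alpha$.

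On the circle $y=1$, the function $v$ equals $m(8\cos a)$ in the strip and is at most $8$ elsewhere. Since $\partial_yv>0$,
\[
\{v\ge9\}\subset\{y>1\}\cup\{(\pi/3,1)\},\qquad v(\pi/3,1)=9 .
\]
By Step 1, $F$ embeds $\{v\ge9\}$ properly, and all preimages of a point of $F(\{v>9\})$ satisfy $|v|>9$. Hence
\[
M:=\C\setminus F(\{v>9\})=F(\{|v|\le9\})
\]
is a smooth closed disk with boundary $F(\{v=9\})=F(\{v=-9\})$. The covector $\alpha$ is its outward unit conormal on $\{v=9\}$ and its inward unit conormal on $\{v=-9\}$. So every inward normal geodesic stays in $M$ for time $18$ and then exits orthogonally, that is, $M$ is weakly Zoll. Finally,
\[
F(-\pi/6,0)=3e^{i\pi/3}=F(\pi/3,1)\in\partial M,\qquad v(-\pi/6,0)=0 .
\]
The integral curve through $(-\pi/6,0)$ thus gives a free boundary geodesic whose midpoint lies on $\partial M$. Since it stays in $M$, it is tangent to $\partial M$ there.

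\smallskip
\emph{Step 5: higher index.} Choose linear coordinates $(x,s)$ on $\C$ in which the reflection of Step 3 is $s\mapsto-s$. Then $g=E\,dx^2+2sH\,dx\,ds+G\,ds^2$, with $E,H,G$ smooth and even in $s$. For $k\ge2$, the formula
\[
E(x,|\zeta|)\,dx^2+2H(x,|\zeta|)\,dx\,\langle\zeta,d\zeta\rangle+G(x,|\zeta|)\,|d\zeta|^2
\]
defines a smooth $O(k)$-invariant metric on $\R\times\R^k$. The planes containing the $x$-axis are fixed sets of groups of isometries, hence totally geodesic, and they are isometric to $(\C,g)$. The smooth domain $\{(x,\zeta):(x,|\zeta|)\in M\}$ is homeomorphic to a ball, and its normal geodesics are those of the copies of $M$ in these planes. It is therefore weakly Zoll and has the same tangency. This proves (iii) and completes the proof of Theorem~\ref{thm:examples}.\qed

\begin{thebibliography}{99}

\bibitem{BG} J.~C. Becker and D.~H. Gottlieb. Transfer maps for fibrations and duality. \emph{Compositio Math.}, 33:107--133, 1976.

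\bibitem{Besse} A.~L. Besse. \emph{Manifolds all of whose geodesics are closed}. Springer, 1978.

\bibitem{BV} J.~M. Boardman and R.~M. Vogt. Homotopy-everything $H$-spaces. \emph{Bull. Amer. Math. Soc.}, 74:1117--1122, 1968.

\bibitem{Bott} R.~Bott. On manifolds all of whose geodesics are closed. \emph{Ann. of Math.}, 60:375--382, 1954.

\bibitem{Browder} W.~Browder. \emph{Surgery on simply-connected manifolds}. Springer, 1972.

\bibitem{EL} B.~Eckmann and P.~Linnell. Poincar\'e duality groups of dimension two, II. \emph{Comment. Math. Helv.}, 58:111--114, 1983.

\bibitem{EM} B.~Eckmann and H.~M\"uller. Poincar\'e duality groups of dimension two. \emph{Comment. Math. Helv.}, 55:510--520, 1980.

\bibitem{Grove} K.~Grove. Condition (C) for the energy integral on certain path spaces and applications to the theory of geodesics. \emph{J. Differential Geom.}, 8:207--223, 1973.

\bibitem{Haefliger} A.~Haefliger. Plongements diff\'erentiables de vari\'et\'es dans vari\'et\'es. \emph{Comment. Math. Helv.}, 36:47--82, 1961.

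\bibitem{Hempel} J.~Hempel. \emph{3-Manifolds}. Princeton University Press, 1976.

\bibitem{Ko} D.~Ko. Existence and Morse index of two free boundary embedded geodesics on Riemannian 2-disks with convex boundary. arXiv:2309.09896.

\bibitem{LPS} E.~Longa, P.~Piccione, and R.~Santos. Zoll manifolds with boundary. arXiv:2510.26725.

\bibitem{MMO} H.~Martini, L.~Montejano, and D.~Oliveros. \emph{Bodies of constant width}. Birkh\"auser, 2019.

\bibitem{PT} P.~Piccione and D.~Tausk. A note on the Morse index theorem for geodesics between submanifolds in semi-Riemannian geometry. \emph{J. Math. Phys.}, 40:6682--6688, 1999.

\bibitem{Samelson} H.~Samelson. On manifolds with many closed geodesics. \emph{Portugal. Math.}, 22:193--196, 1963.

\bibitem{Waldhausen} F.~Waldhausen. Algebraic $K$-theory of generalized free products. \emph{Ann. of Math.}, 108:135--256, 1978.

\bibitem{WallPC} C.~T.~C. Wall. Poincar\'e complexes, I. \emph{Ann. of Math.}, 86:213--245, 1967.

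\bibitem{WallS} C.~T.~C. Wall. \emph{Surgery on compact manifolds}. Second edition, American Mathematical Society, 1999.

\bibitem{Wasserman} A.~G. Wasserman. Equivariant differential topology. \emph{Topology}, 8:127--150, 1969.

\end{thebibliography}

\end{document}
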